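\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\credit}[1]{\smallskip\noindent\textbf{#1.\ }}
\newcommand{\w}[1]{\texttt{#1}}

\begin{document}

\title{Minimal 2-infinite diagrams as circuits of root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fomin and Zelevinsky showed that cluster algebras of finite type are classified by Dynkin diagrams \cite{FZ}. The combinatorial core of their theorem concerns weighted directed graphs, called diagrams, and their mutations. A diagram is \emph{2-finite} if no sequence of mutations produces an edge of weight at least 4. Subdiagrams inherit this property, so it can be recognized by excluded subdiagrams.

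\begin{problem}\label{pb}
Find all diagrams which are not 2-finite, but whose proper subdiagrams are all 2-finite.
\end{problem}

Seven solved this problem in \cite[Theorem 3.1]{S1}. His list consists of several infinite series and about three hundred exceptional diagrams. His proof adjoins a vertex to the members of the list in all possible ways and follows the effect of a mutation. The exceptional simply-laced diagrams are obtained by a computer search, based on the classification of graphs under basic moves.

We give a short proof which derives the list and uses no computer. Apart from non-oriented cycles and a few small cases, the vertices of a minimal diagram form a circuit, that is, a minimal dependent set, in a finite root system. The classical root systems give all the remaining series at once. In type $E$ we delete one vertex. With seven exceptions, this can be done so that a line graph remains, and the deleted vertex then just marks some edges along a path. Computing its length gives the equation $1/p+1/q+1/r=1$ or a simpler one, and the diagram is recorded by a short word. We quote only the theorem of Fomin and Zelevinsky, an elementary fact about graphs, and the classification of root systems.

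Several ingredients come from earlier work. Companions, their mutation, and Proposition~\ref{pr:BGZ} are due to Barot, Geiss and Zelevinsky \cite{BGZ}. Seven \cite{S2} characterized the minimal diagrams by sincere radical vectors, without rederiving the list; this is essentially Proposition~\ref{pr:crit}. We prove both propositions here, the second by adapting Ovsienko's argument on critical forms \cite[\S1.0]{R}. The circuits of classical root systems were found by Zaslavsky \cite{Z}; Lewis and Reiner \cite{LR} treat the exceptional root systems by computer. The passage from roots to line graphs, and the method of deleting a vertex, are familiar in spectral graph theory \cite{CRS,GK}. Our words were suggested by curves in triangulated polygons \cite{FT}.

Buan, Reiten and Seven \cite{BRS} deduced the simply-laced part of the list from the Happel--Vossieck list of tame concealed algebras \cite{HV}, using cluster categories. On that side the closest work is von H\"ohne's classification of critical unit forms \cite{H}. We use none of this theory, but we borrow from it the device of branches.

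Section~\ref{sec:def} contains definitions. In Section~\ref{sec:main} we state the theorem and reduce it to five propositions, which are proved in Sections~\ref{sec:crit}--\ref{sec:spor}. In Section~\ref{sec:list} we write out the list and compare it with the tables of \cite{S1}.

\section{Basic Definitions}\label{sec:def}

A \emph{cycle} always means an induced cycle. A \emph{diagram} is an orientation of a finite simple graph with positive integer edge weights $w_{ij}$, whose product along each cycle is a square. Put $b_{ij}=-b_{ji}=\sqrt{w_{ij}}$ if $i\to j$, and $b_{ij}=w_{ij}=0$ if $i,j$ are not adjacent. The \emph{mutation} $\mu_k$ is the involution which reverses the edges at $k$ and adds $b_{ik}b_{kj}$ to $b_{ij}=-b_{ji}$ whenever $i\to k\to j$.

Subdiagrams are induced, and $n$ denotes the number of vertices. A diagram which is not 2-finite is \emph{2-infinite}; the diagrams of Problem~\ref{pb} are \emph{minimal 2-infinite}. They are clearly connected.

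\begin{theorem}[\cite{FZ}]\label{th:FZ}
A connected 2-finite diagram is mutation equivalent to an orientation of a Dynkin graph.
\end{theorem}

An orientation is \emph{cyclic} if every cycle is oriented.

\begin{theorem}[\cite{G}, {\cite[Theorem 1]{Sp}}]\label{th:GS}
A graph has a cyclic orientation if and only if each block is an edge, or is built from a cycle by repeatedly gluing a new cycle along one edge.
\end{theorem}

Induction on the gluing gives the following for a connected graph $\Gamma$ of this kind with $e$ edges.
\begin{itemize}
\item[(G1)] $\Gamma$ contains no subdivision of $K_4$.
\item[(G2)] $\Gamma$ has exactly $e-n+1$ cycles. Different cycles through an edge $xy$ meet different components of $\Gamma-\{x,y\}$.
\item[(G3)] The cyclic orientation of each block is unique up to reversal.
\end{itemize}

\begin{definition}
A \emph{companion} of a weighted graph is a family of vectors $v_i$, in a real space with a symmetric bilinear form, such that $(v_i,v_i)=2$ and $(v_i,v_j)=\pm\sqrt{w_{ij}}$ for $i\ne j$. It is \emph{positive} if its Gram matrix is positive definite. An edge is \emph{solid}, with $\varepsilon_{ij}=1$, if $(v_i,v_j)<0$. It is \emph{dotted}, with $\varepsilon_{ij}=-1$, if $(v_i,v_j)>0$. A cycle is \emph{odd} if it has an odd number of dotted edges, and the companion is \emph{odd} if all cycles are odd.
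\end{definition}

\emph{Switching} replaces some of the $v_i$ by $-v_i$. By Theorem~\ref{th:GS}, a cyclically orientable graph has an odd companion, whose Gram matrix is unique up to switching. A vector $\sum\delta_iv_i$ is orthogonal to all the $v_i$ exactly when
\begin{equation}\label{eq:rad}
2\delta_i=\sum_j\varepsilon_{ij}\sqrt{w_{ij}}\,\delta_j\quad\text{for all }i.
\end{equation}

A positive companion is odd. Indeed, an even cycle can be switched to be solid, and then the sum $v$ of its vectors has $(v,v)\le0$. For a cycle with all weights 1, the even and odd companions are realized by
\begin{equation}\label{eq:cyc}
e_1-e_2,\ \dots,\ e_{n-1}-e_n,\ e_n\mp e_1,
\end{equation}
where the $e_p$ are orthonormal. The first family is dependent and the second is independent.

\begin{definition}
A weighted graph is \emph{critical} if it is cyclically orientable and its odd companion is realized by a circuit in a Euclidean space.
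\end{definition}

If a companion is a circuit, it is positive on all proper subgraphs. Hence:
\begin{equation}\label{eq:test}
\parbox{0.85\textwidth}{a cyclically orientable graph, other than a cycle, is critical as soon as some companion of it is a circuit.}
\end{equation}

We now describe the graphs in the list. Auxiliary graphs $T$ may have loops and double edges. We call their vertices \emph{points} and their closed simple paths \emph{polygons}. The \emph{line graph} of $T$ has the edges of $T$ as vertices. Two of them are adjacent if they have exactly one common endpoint; the weight is 2 if one of them is a loop, and 1 otherwise.

\begin{definition}
$H(r,s;m)$ is the line graph of two polygons of lengths $s\ge r\ge1$ joined by a path with $m\ge0$ edges.
\end{definition}

\begin{definition}
A \emph{branch of size $h$} at a vertex $k$ is a tree with $h$ nodes and root $k$, in which each node has at most two children, together with an edge between any two siblings. Equivalently, it is the line graph of a tree with $h$ edges and degrees at most 3, in which $k$ is a pendant edge. A \emph{star} of type $(p,q,r)$ consists of three branches of these sizes with a common root.
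\end{definition}

\begin{definition}\label{def:word}
A \emph{word} is a sequence of positive integers (\emph{letters}) with bars in at least two of the gaps, including the first gap. In an \emph{open} word the last gap has a bar. In a \emph{closed} word the letters after the last bar are put in parentheses.

Given a word and $h\ge1$, form $T$ as follows. Take a path with one point for each letter, so that its edges are the gaps. At the point of a letter $c$ hang a tree with $c$ points, this point included. If the word is closed, add a \emph{closing edge} from the last point to the point of the letter before the parentheses. All degrees must be at most 3, the closing edge not being counted if the parentheses are \w{(1)}.

Take the line graph of $T$, add a vertex $k$ adjacent to the barred edges, and attach a branch of size $h$ at $k$. The results are the \emph{graphs of the word}.
\end{definition}

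\begin{definition}\label{def:adm}
Color the letters outside parentheses with two colors, changing color at each bar.

An open word is \emph{admissible of type $(a,b;h)$} if the two color sums are $a$ and $b$, and no nonempty proper initial segment has color sums in the ratio $a:b$.

A closed word is \emph{admissible of type $(N;h)$} if all its letters add up to $N$ and the following hold.
\begin{itemize}
\item No nonempty proper initial segment of the colored part has equal color sums.
\item Let $b$ be the sum of the color opposite to that of the last colored letter, and let $(d_1\dots d_t)$ be the parentheses. Then $N/2-b\ne d_1+\dots+d_j$ for $0\le j\le t$.
\end{itemize}
\end{definition}

For example, \w{1|21|2} is admissible of type $(3,3;2)$. Its graph is a 4-cycle with a triangle on one side and a pendant edge at each end of the opposite side.

\section{Main Results}\label{sec:main}

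\begin{theorem}\label{th:main}
The minimal 2-infinite diagrams are precisely
\begin{itemize}
\item[(a)] the non-oriented cycles with all weights $1$, or with weights $(2,2,1)$, $(3,3,1)$ or $(2,1,2,1)$,
\end{itemize}
and the cyclic orientations of the following graphs:
\begin{itemize}
\item[(b)] an edge of weight at least $4$, the paths with weights $(3,1)$, $(3,2)$, $(3,3)$, and the triangle with weights $(3,3,1)$;
\item[(c)] the graphs $H(r,s;m)$ with $m\ge1$, or with $m=0$ and $r\le2<s$;
\item[(d)] the seven graphs of Table F (Section~\ref{sec:list});
\item[(e)] the stars, and the graphs of admissible words, of the following types:
\[
\begin{array}{c|c|c|c}
n&\text{stars}&\text{open words}&\text{closed words}\\\hline
7&(3,3,3)&(3,3;2)&\\
8&(2,4,4)&(2,4;3),\ (4,4;1)&(6;2)\\
9&(2,3,6)&(2,3;5),\ (2,6;2),\ (3,6;1)&(8;1),\ (5;4)
\end{array}
\]
\item[(f)] $\Theta(2,3,3)$, $\Theta(2,3,4)$, $\Theta(2,3,5)$, and $X_1,\dots,X_4$ of Table X (Section~\ref{sec:list}). Here $\Theta(p,q,r)$ is an edge whose ends are also joined by three disjoint paths of lengths $p,q,r$.
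\end{itemize}
\end{theorem}

The first step replaces mutations by linear algebra.

\begin{proposition}\label{pr:BGZ}
A diagram is 2-finite if and only if it is cyclically oriented and has a positive companion.
\end{proposition}

It follows that every cyclic orientation of a critical graph is minimal 2-infinite. The converse nearly holds.

\begin{proposition}\label{pr:crit}
Theorem~\ref{th:main} holds for $n\le3$. For $n\ge4$, the minimal 2-infinite diagrams are the cycles in {\rm(a)} and the cyclic orientations of critical graphs, and their weights are at most $2$.
\end{proposition}

\begin{proposition}\label{pr:series}
The graphs in {\rm(c)} and {\rm(d)} are critical. Any other critical graph with $n\ge4$ is \emph{of type $E$}: its weights are $1$, and its circuit generates the root lattice $E_{n-1}$, where $n\in\{7,8,9\}$.
\end{proposition}

Let $\Gamma$ be of type $E$. The vectors of a component of $\Gamma-k$ are a basis of an irreducible root lattice, so each component has a type $A$, $D$ or $E$. Call $\Gamma$ \emph{sporadic} if $\Gamma-k$ has a component of type $E$ for every $k$.

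\begin{proposition}\label{pr:words}
The graphs in {\rm(e)} are critical, and they include all graphs of type $E$ which are not sporadic.
\end{proposition}

\begin{proposition}\label{pr:spor}
The graphs in {\rm(f)} are critical, and they include all sporadic graphs.
\end{proposition}

Theorem~\ref{th:main} follows at once from these five propositions.

\section{Reduction to circuits: Proof of Propositions~\ref{pr:BGZ} and \ref{pr:crit}}\label{sec:crit}

An odd companion of a triangle with weights $w_1,w_2,w_3$ has determinant
\begin{equation}\label{eq:det}
2\,(4-w_1-w_2-w_3+\sqrt{w_1w_2w_3}),
\end{equation}
and $w_3=0$ gives the case of a path. A positive companion has weights at most 3. So the connected graphs on three vertices which have one are the paths $(1,1)$, $(2,1)$ and the triangles $(1,1,1)$, $(2,2,1)$.

\begin{lemma}\label{lem:mut}
Let $\Gamma$ be cyclically oriented, with weights at most $3$ and an odd companion $(v_i)$. Put $v_i'=v_i-(v_i,v_k)v_k$ if $i\to k$, and $v_i'=v_i$ otherwise. Then $(v_i')$ is a companion of $\Gamma'=\mu_k(\Gamma)$. If it is positive on every cycle of $\Gamma'$, then $\Gamma'$ is cyclically oriented.
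\end{lemma}

\begin{proof}
Write $a_{ij}=(v_i,v_j)$. The absolute value of $a_{ij}$ can change only for a pair with $i\to k\to j$, where it becomes $|a_{ij}-a_{ik}a_{kj}|$. If $i,j$ are adjacent, the triangle is oriented and odd, so $b_{ij}<0$ and $a_{ij}$ has the sign of $a_{ik}a_{kj}$. Whether they are adjacent or not, we get $|b_{ij}+b_{ik}b_{kj}|$. This proves the first claim.

Now all cycles of $\Gamma'$ are odd. Suppose that one of them, $Z$, is non-oriented. If $k\in Z$, then $\mu_k(Z)\subset\Gamma$ contains a non-oriented cycle or an edge of weight at least 4, which is impossible. So all cycles of $\Gamma'$ through $k$ are oriented, and $k\notin Z$. The vertex $k$ has $r\ge2$ neighbors on $Z$, since otherwise $Z\subset\Gamma$.

Suppose these are not just two adjacent vertices. Then they cut $Z$ into $r$ arcs, each forming a cycle with $k$. These cycles are oriented, so the edges from $k$ to $Z$ alternate in direction and $r$ is even. Adding up the dotted edges of these $r$ odd cycles shows that $Z$ is even, a contradiction.

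So $k$ forms an oriented triangle with one edge $ij$ of $Z$, and its weights are $1,1,1$ or $2,2,1$. If $w_{ij}=w_{ik}w_{kj}$, then $\mu_k$ replaces $ij$ by a path through $k$ in the same direction, giving a non-oriented cycle in $\Gamma$. Otherwise $w_{ij}=1$ and $w_{ik}=w_{kj}=2$. Then $Z$ is a cycle in both diagrams, and the two companions differ on it only in the sign of $a_{ij}$. It cannot be odd for both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:BGZ}]
By Lemma~\ref{lem:mut}, the stated condition is invariant under mutation. It bounds the weights by 3, and it holds for Dynkin diagrams. Apply Theorem~\ref{th:FZ} to each component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:crit}]
The case $n\le3$ follows from Proposition~\ref{pr:BGZ} and \eqref{eq:det}; the path $(2,2)$ is $H(1,1;1)$. The cycles in (a) are minimal 2-infinite, since deleting a vertex leaves a Dynkin diagram.

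Let $\Gamma$ be minimal 2-infinite with $n\ge4$. Every edge lies in a connected 2-finite subdiagram on three vertices, so the weights are at most 2. Split the vertices into classes $L$ and $S$ so that the edges of weight 2 are exactly those between the classes. This is possible by the condition on cycles.

Call an induced path with weights $2,1,\dots,1,2$ a \emph{$C$-path}, allowing $(2,2)$. It is critical, with circuit $\sqrt2e_1,e_1-e_2,\dots,e_{m-1}-e_m,\sqrt2e_m$. So we may assume that $\Gamma$ contains none. Then each nonempty class is connected, because a shortest path between two of its components would be a $C$-path. If $\Gamma$ contains a non-oriented cycle, it equals that cycle, and the absence of $C$-paths leaves only the weights in (a).

So let $\Gamma$ be cyclically oriented. Its odd companion, which we take to be a basis, is not positive but is positive on all proper subdiagrams. Put
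\begin{equation}\label{eq:u}
u_i=v_i\ \ (i\in S),\qquad u_i=\sqrt2\,v_i\ \ (i\in L),\qquad q(z)=\tfrac12(z,z).
\end{equation}
On the lattice generated by the $u_i$, the form $q$ is integral and $(z,u_i)$ is divisible by $q(u_i)\in\{1,2\}$.

Choose a nonzero lattice vector $z=\sum z_iu_i$ with $q(z)\le0$ and $\sum|z_i|$ minimal. No $z_i$ vanishes, so we may switch to make all $z_i\ge1$. Minimality gives $q(z-u_i)\ge1$, that is, $(z,u_i)\le q(z)+q(u_i)-1$. Therefore $(z,u_i)\le q(z)$ for $i\in S$, and by parity $(z,u_i)\le0$ for $i\in L$. Hence
\[
2q(z)=\sum z_i(z,u_i)\le|S|\,q(z).
\]
If $q(z)=0$, then all $(z,u_i)$ vanish. The form is then semidefinite with radical spanned by $z$, so $\Gamma$ is critical. If $q(z)<0$, then $|S|\le2$.

The two classes may be exchanged. So if $\Gamma$ is not critical, then $n=4$ and each class is an edge. By (G1), these two edges are joined by one, two or three edges, which gives four graphs. All four occur on mutating $F_4$, oriented as $1\to2\to3\to4$, successively at $2,3,2$. So they have positive companions, a contradiction.
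\end{proof}

\section{The series and type $F_4$: Proof of Proposition~\ref{pr:series}}\label{sec:series}

Let $\Gamma$ be critical with $n\ge4$, and rescale its circuit as in \eqref{eq:u}, with $L$ empty if all weights are 1. The $u_i$ have integer products, so they generate a lattice, and their reflections preserve it. Hence they generate an irreducible finite crystallographic root system $\Phi$ of rank $n-1\ge3$. If $\Phi$ is of type $E$, so is $\Gamma$. Two cases remain.

\credit{Case 1}\emph{$\Phi$ is classical.} Each $v_i$ has the form $\pm e_p\pm e_q$ or $\pm\sqrt2e_p$. Draw it as an edge $pq$ or a loop at $p$. This gives a connected graph $T$ with line graph $\Gamma$. A loop is independent. A longer polygon is dependent exactly when it has an even number of edges $\pm(e_p+e_q)$.

As the vectors form a circuit, $T$ has at least $n-1$ points, and each lies on at least two edges. So $T$ is a polygon, or three disjoint paths with common ends, or two polygons joined by a path. In the first case $\Gamma$ is an even cycle, by \eqref{eq:cyc}. In the second, one of the three polygons is dependent. Both are impossible, so $\Gamma=H(r,s;m)$. If $m=0$, then $r\ge3$ gives a $K_4$, while $s\le2$ gives $n\le3$ or an even 4-cycle. Thus $\Gamma$ is in (c).

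Conversely, two independent polygons joined by a path give $n$ vectors in $n-1$ coordinates. Deleting any edge leaves components which are trees or have a single, independent, polygon. So the vectors form a circuit. The graphs in (c) satisfy Theorem~\ref{th:GS} and are not cycles, so they are critical by \eqref{eq:test}.

\credit{Case 2}\emph{$\Phi=F_4$.} Here $n=5$, there is no $C$-path, and both classes are nonempty and connected. Exchanging them if necessary, we have $|S|\le2$. The long roots of $F_4$ and one short root lie in a subsystem $B_4$, so $|S|=2$. Thus $S$ is an edge $st$, and $L$ is a path $123$ or a triangle. Let $N(s)$ and $N(t)$ be the sets of neighbors in $L$.

If $L$ is a triangle, each set has at most one element, because $H(1,3;0)$ and $K_4$ cannot occur. If $L$ is a path, neither set is $\{2\}$, which would give $H(1,2;1)$. Also $1$ and $3$ cannot both have a neighbor in $S$, which would give a $C$-path. So we may assume that each set is $\emptyset$, $\{1\}$ or $\{1,2\}$, and by (G1) they are not both $\{1,2\}$. This leaves the seven graphs of Table F.

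For each of them the table gives an odd companion and a solution of \eqref{eq:rad} without zero entries. Deleting $t$ leaves the line graph of a tree with one loop, where the companion is positive. So all seven are critical. \qed

\section{Stars and words: Proof of Proposition~\ref{pr:words}}\label{sec:words}

Let $\Gamma$ be of type $E$ and not sporadic. Choose $k$ so that $\Gamma-k$ has no component of type $E$ and, if possible, none of type $D$.

\subsection{The components}
A component of type $A_{N-1}$ is the line graph of a tree $T$ on $N$ points, with vectors $\pm(e_p-e_q)$. A component of type $D_N$ is the line graph of a connected graph $T$ on $N$ points with exactly one polygon. Its vectors are $\pm e_p\pm e_q$, and the polygon is independent. Call an edge of $T$ \emph{marked} if it is adjacent to $k$ in $\Gamma$.

Let $\lambda\ne0$ be the projection of $v_k$ to the span of the component. The vector $v_k$ is not in the lattice generated by $\Gamma-k$, since otherwise that lattice would be $E_{n-1}$. So $\lambda$ has product $0$ or $\pm1$ with every root in the lattice of the component. This leaves the following possibilities.
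\begin{itemize}
\item \emph{Type $A$.} The coordinates of $\lambda$ are $b/(a+b)$ at $a$ points and $-a/(a+b)$ at the other $b$ points. The marked edges are those joining points of these two colors, and $|\lambda|^2=ab/(a+b)$.
\item \emph{Type $D$.} After changing signs of coordinates, $\lambda=e_p$ or $\lambda=(\frac12,\dots,\frac12)$. In the second case the marked edges are those of the form $\pm(e_p+e_q)$, and $|\lambda|^2=N/4$.
\end{itemize}

Always $|\lambda|^2\ge\frac12$. We have $|\lambda|^2<1$ only for a tree in which one color has a single point, and then $|\lambda|^2=1-1/N$. Call such a component \emph{small}. It forms a branch of size $N$ at $k$: regard $k$ as a new pendant edge at that point, and use (G1) to bound the degrees.

Since $v_k$ is the sum of its projections,
\begin{equation}\label{eq:two}
\sum|\lambda|^2=2.
\end{equation}
Suppose that this sum splits into two parts equal to 1. Each part comes from a lattice $D_N$ with $\lambda=e_p$, where we use $D_2=2A_1$, $D_3=A_3$, and triality for $D_4$. Then all the $v_i$ have the form $\pm e_p\pm e_q$, which is impossible in type $E$. So there are at most three components, and none has $|\lambda|^2=1$.

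If there are three, they are small, and their values of $N$ satisfy $\sum1/N=1$. Then $\Gamma$ is a star in (e). Otherwise $k$ carries a branch of size $h\ge1$, and there is one further component, with $|\lambda|^2=1+1/h$. This means
\[
\frac1a+\frac1b+\frac1{h+1}=1\qquad\text{or}\qquad\frac N4=1+\frac1h .
\]
The solutions are exactly the types of open and closed words in (e). It remains to find the graph $T$ of this component.

\subsection{$T$ is a tree}\label{ss:tree}
By (G1), its degrees are at most 3. The marked edges lie on a path. Otherwise the smallest subtree containing them has a point of degree 3. The three edges there form a triangle in $\Gamma$, joined to $k$ by three disjoint paths, contrary to (G1).

If only one edge is marked, $\Gamma$ is a star of type $(a,b,h+1)$ centered at that edge. Otherwise take the shortest path containing the marked edges. Record the size of the tree hanging at each of its points, and put bars at the marked edges. This gives an open word of which $\Gamma$ is a graph.

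\subsection{$T$ has a polygon $Z$}
The number of marked edges on $Z$ is odd. Three of them would give a subdivided $K_4$ with $k$, so there is exactly one, $x=pq$. Some other edge is marked, since otherwise all components of $\Gamma-x$ would be of type $A$, contrary to the choice of $k$. The other marked edges lie in trees hanging from $Z$. We apply (G1) three more times.

First, none of them hangs at a point of $Z$ other than $p,q$. Otherwise three edges at that point form a triangle joined to $x$ by three disjoint paths, two along $Z$ and one through $k$.

Second, they do not hang at both $p$ and $q$. Otherwise $\Gamma-x$ contains a closed path through $k$ and $Z-x$, on which $x$ has three neighbors. So we may assume that they all hang at $p$. As in \S\ref{ss:tree}, they then lie on a path ending with $x$.

Third, a point of degree more than 3 gives a $K_4$, unless $Z$ is a double edge $x,x'$ and the point is $p$ or $q$. In that case three further edges at one end give a $K_4$. Two further edges at one end and one at the other give a subdivided $K_4$. So the only exception is that $p$ may have degree 4 when $q$ has no further edge.

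Now follow the shortest path containing the marked edges, ending with $x$, and continue around $Z$. Recording sizes and bars as before gives a closed word of which $\Gamma$ is a graph.

\subsection{Admissibility}
Conversely, take a star, or a graph of any word, of a type in (e); we do not yet assume admissibility. Assign vectors to the edges of the auxiliary graphs as above, and let $v_k$ be the sum of the vectors $\lambda$. By \eqref{eq:two} this is a companion, and the vectors other than $v_k$ are independent.

The graph is not a cycle, and it satisfies Theorem~\ref{th:GS}. Indeed, the path from the first to the last barred edge forms with $k$ a fan of cycles. The rest is obtained by gluing cycles along edges and attaching branches. By \eqref{eq:test} and the uniqueness of the odd companion, the graph is critical exactly when each $\lambda$ has a nonzero coefficient on every edge of its $T$.

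Let $T$ be a tree. The coefficient of an edge is, up to sign, the sum of the coordinates of $\lambda$ on one side of it. If that side has $a'$ and $b'$ points of the two colors, this sum is $(a'b-b'a)/(a+b)$. It is nonzero if the side has only one color, which covers small components and hanging trees. For the gaps of an open word we get the condition of Definition~\ref{def:adm}.

For a closed word, let $p$ be the point of the last colored letter and $x$ the last barred edge. Color each hanging tree like its letter, and give the letters in parentheses the color of $p$. Put $\sigma=1$ on points of this color and $\sigma=-1$ on the others. For a set $X$ of points let $f_X=\sum_{o\in X}\sigma(o)e_o$. An edge other than $x$ is orthogonal to $f_X$ unless it has exactly one end in $X$.

Write $2\lambda=\sum t_yv_y$, with $v_x=e_p+e_q$, and take the product with $f_X$ for three kinds of $X$.
\begin{itemize}
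\item If $X$ contains all points, we get $t_x=N/2-b$.
\item If $y$ is not on the polygon and $X$ is its side away from the polygon, we get $t_y=\pm(a'-b')$, where $a',b'$ count the colors in $X$.
\item If $X$ consists of the trees of $d_1,\dots,d_j$ and $y$ is the next edge of the polygon, we get $t_x\pm t_y=d_1+\dots+d_j$.
\end{itemize}
So all $t_y$ are nonzero exactly when the word is admissible. \qed

\section{Sporadic graphs: Proof of Proposition~\ref{pr:spor}}\label{sec:spor}

For a graph of type $E$, switch so that its relation is $\sum\delta_iv_i=0$ with coprime positive integers $\delta_i$. Then $\Gamma-k$ generates a sublattice of index $\delta_k$ in $E_{n-1}$.

\begin{lemma}\label{lem:delta}
Let $\Gamma$ be of type $E$ and cyclically oriented, and put $J=\sum_{i\to k}\varepsilon_{ik}\delta_i$. If $J\ne\delta_k$, then $\mu_k(\Gamma)$ is cyclically oriented and of type $E$, with $\delta_k$ replaced by $|J-\delta_k|$. For $j\ne k$, neither $\delta_j$ nor the lattice generated by $\Gamma-j$ changes.
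\end{lemma}

\begin{proof}
The vectors of Lemma~\ref{lem:mut} satisfy $\sum_{i\ne k}\delta_iv_i'+(\delta_k-J)v_k=0$. So they form a circuit generating $E_{n-1}$, and by \eqref{eq:cyc} their graph is not a cycle. Hence they are positive on all cycles, and Lemma~\ref{lem:mut} applies. The last claim is clear from their definition.
\end{proof}

For the three graphs $\Theta$ in (f), make only the common edge dotted. Then $\delta_i=1$ solves \eqref{eq:rad}, and deleting an end of that edge leaves the Dynkin tree $E_{n-1}$. So they are critical of type $E$. By Lemma~\ref{lem:delta}, so are
\begin{equation}\label{eq:X}
X_1=\mu_1\Theta(2,3,5),\quad X_2=\mu_4X_1,\quad X_3=\mu_2X_1,\quad X_4=\mu_1X_3,
\end{equation}
where the edges $21$ and $13$ of $X_3$ are oriented consecutively.

Now let $\Gamma$ be sporadic. The lattices $E_6$, $E_7$, $E_8$ have determinants $3,2,1$, and that of $\Gamma-k$ is $\delta_k^2\det E_{n-1}$. So each vertex $k$ is of one of three kinds:
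\begin{itemize}
\item $\delta_k=1$, and $\Gamma-k$ is connected;
\item $n=9$, $\delta_k=2$, and $\Gamma-k$ has type $E_7+A_1$;
\item $n=9$, $\delta_k=3$, and $\Gamma-k$ has type $E_6+A_2$.
\end{itemize}
Thus $k$ carries a branch of size $\delta_k$. By \eqref{eq:rad}, a branch of size 2 has values $\delta=2,1$. A branch of size 3 is a path with values $3,2,1$ or a triangle with values $3,1,1$. In each case the edges from $k$ into the branch are solid.

Mutation at the middle vertex $s$ of the path, oriented consecutively, exchanges the two branches of size 3. This exchange keeps $\Gamma$ sporadic, by Lemma~\ref{lem:delta} and because $\Gamma-s$ contains the component $E_6$ of $\Gamma-k$.

\credit{Step 1}\emph{If all $\delta_i=1$, then $\Gamma$ is one of the graphs $\Theta$ in {\rm(f)}.}
Let there be $\nu$ dotted edges. Summing \eqref{eq:rad} shows that there are $n+\nu$ solid edges, so there are $2\nu+1$ cycles by (G2). Each contains a dotted edge, so some edge lies on three cycles. By (G2) these form an induced $\Theta(p,q,r)$. Its odd companion is not positive, since $\delta_i=1$ solves \eqref{eq:rad}, so it is all of $\Gamma$. Deleting an end of the common edge leaves a tree with arms of lengths $p-1,q-1,r-1$, which must be $E_6$, $E_7$ or $E_8$.

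\credit{Step 2}\emph{Let $m=\max\delta_i\ge2$. After a suitable choice of the branch at some $k$ with $\delta_k=m$, and of the cyclic orientation, $\mu_k(\Gamma)$ is sporadic with $\delta_k=1$.}

For $\delta_k=m$, let $I$ and $O$ be the sums of $\varepsilon_{ik}\delta_i$ over the in-neighbors and the out-neighbors of $k$ outside its branch. By \eqref{eq:rad}, $I+O=m+1$. We claim that $I,O\ge0$ for some such $k$.

Suppose that $I<0$, so $O\ge m+2$; the case $O<0$ is symmetric. The out-neighbors are pairwise non-adjacent, and $\Gamma$ does not contain $H(2,2;1)$, a vertex with four pendant edges. As $k$ also has a neighbor in its branch, it has at most two out-neighbors outside the branch. Hence it has exactly two, $x$ and $y$, both joined to $k$ by solid edges, and $\delta_x,\delta_y\ge2$.

If $m=3$, take the branch at $k$, the vertices $x,y$, and one neighbor of each in its own branch. They form a star of type $(3,3,3)$, a critical proper subgraph, which is impossible. So let $m=2$, and suppose the claim fails. Each vertex with $\delta=2$ then has solid edges to two non-adjacent vertices with $\delta=2$. There are at most four such vertices, since each has its own pendant neighbor. So they form a solid 4-cycle, which is not odd. This proves the claim.

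Reversing all edges if necessary, we have $0\le I\le O$, so $I\le m-1$. The branch contributes $0$ or $m-1$ to $J$ if it is a path, according to its orientation, and $1$ if it is a triangle. So we can arrange $J=m-1$. By Lemma~\ref{lem:delta}, the new $\delta_k$ is 1 and the new graph is sporadic.

\credit{Step 3}\emph{If some $\delta_i\ge2$, then $\Gamma$ is one of $X_1,\dots,X_4$.}
We use induction on the number of vertices with $\delta=3$, and then on the number with $\delta=2$. The set $\{X_1,\dots,X_4\}$ is closed under exchanging branches of size 3. So by Steps 1 and 2 we may assume that $\Gamma=\mu_k(\Gamma')$, where $\Gamma'$ is $\Theta(2,3,5)$ or some $X_i$, and $\delta_k$ is 1 in $\Gamma'$ and at least 2 in $\Gamma$.

Then $k$ lies on a dotted edge of $\Gamma'$, since otherwise $0\le J\le2$ and $|J-1|\le1$. It is not a cut vertex of $\Gamma'$, so by (G3) the graph $\mu_k(\Gamma')$ does not depend on the orientation. Up to symmetry, the possibilities are \eqref{eq:X}, the return from $X_4$ to $X_3$, and the following.
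\[
\begin{array}{c|c|c|c}
\Gamma'&k&\text{edges deleted}&\text{edges added}\\\hline
X_1&6&12&27\\
X_2&2&&46,\ 69\\
X_3,\ X_4&4&29&\\
X_3,\ X_4&9&24,\ 26&48,\ 68
\end{array}
\]
In each row $\Gamma-k$ is connected, which is impossible in a sporadic graph with $\delta_k\ge2$. \qed

\section{The list of minimal 2-infinite diagrams}\label{sec:list}

\credit{The series}
The graphs in (c) have the following names in \cite[Table 1]{S1}, where $m\ge1$ and $r,s\ge3$.
\[
\begin{array}{lll}
H(1,1;m)=C_n^{(1)}&H(1,2;m)=B_n^{(1)}&H(2,2;m)=D_n^{(1)}\\
H(1,r;m)=B_n^{(1)}(m,r)&H(1,r;0)=B_n^{(1)}(r)&H(r,s;m)=D_n^{(1)}(m,r,s)\\
H(2,r;m)=D_n^{(1)}(m,r)&H(2,r;0)=D_n^{(1)}(r)&
\end{array}
\]
Items (a)--(d) together are Tables 1--3 of \cite{S1}.

\credit{Table F}
The vertices $1,2,3$ form a path or a triangle, and $st$ is an edge; these edges have weight 1. The vertices $s,t$ are joined to $N(s),N(t)$ by edges of weight 2.
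\[
\begin{array}{l|c|c|c|l}
123&N(s)&N(t)&\text{dotted}&\delta_1,\delta_2,\delta_3,\delta_s,\delta_t\\\hline
\text{path}&1&&&3,2,1,2\sqrt2,\sqrt2\\
\text{path}&1,2&&12&1,2,1,2\sqrt2,\sqrt2\\
\text{path}&1&1&st&3,2,1,\sqrt2,\sqrt2\\
\text{path}&1,2&1&1s&1,2,1,\sqrt2,\sqrt2\\
\text{triangle}&1&&23&3,1,1,2\sqrt2,\sqrt2\\
\text{triangle}&1&1&23,\ st&3,1,1,\sqrt2,\sqrt2\\
\text{triangle}&1&2&12&1,1,1,\sqrt2,\sqrt2
\end{array}
\]

\credit{Table X}
The vertices are $1,\dots,9$, and a string of digits denotes a path.
\[
\begin{array}{l|l|l|l}
&\text{solid}&\text{dotted}&\delta_i\ne1\\\hline
\Theta(2,3,5)&132,\ 1452,\ 167892&12&\\
X_1&312,\ 1452,\ 167892&24,\ 26&\delta_1=2\\
X_2&3142,\ 45,\ 167892&26&\delta_1=\delta_4=2\\
X_3&312,\ 425,\ 267892&49,\ 56,\ 69&\delta_1=2,\ \delta_2=3\\
X_4&123,\ 425,\ 267892&13,\ 49,\ 56,\ 69&\delta_2=3
\end{array}
\]

\credit{The words}
A graph may come from several words, since there may be several choices of $k$. We now write out item (e), keeping only the first occurrence of each graph. The proof of Theorem~\ref{th:main} does not depend on this removal of repetitions.

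Each digit is a letter. A number $[j]$ means that each word in that group has $j$ non-isomorphic graphs. They differ only in their branches, of which there are $1,1,2,3,6,11$ of sizes $1,\dots,6$.

\begin{flushleft}
\textbf{Seven vertices.} There are 4 stars.

\smallskip
\emph{Type $(3,3;2)$, 3 graphs.}
[1] \w{1|3|2, 1|21|2, 1|2|2|1}.

\medskip
\textbf{Eight vertices.} There are 6 stars.

\smallskip
\emph{Type $(2,4;3)$, 22 graphs.}\\{}
[4] \w{1|1|1|3}.\quad [3] \w{1|11|3, 1|4|1}.\\{}
[2] \w{2|2|2, 1|3|1|1, 1|31|1, 1|1|2|1|1, 1|1|21|1, 1|121|1}.

\smallskip
\emph{Type $(4,4;1)$, 9 graphs.}\\{}
[1] \w{1|21|12|1, 1|21|3|1, 1|3|3|1, 1|3|1|1|2, 1|2|21|2, 1|2|2|2|1, 1|2|3|2, 2|121|2, 2|31|2}.

\smallskip
\emph{Type $(6;2)$, 2 graphs.}
[1] \w{2|11|(2), 1|2|1|(2)}.

\medskip
\textbf{Nine vertices.} There are 22 stars.

\smallskip
\emph{Type $(2,3;5)$, 54 graphs.}\\{}
[6] \w{1|2|2, 1|11|2, 1|3|1, 1|12|1, 1|111|1, 1|1|2|1, 1|1|11|1, 2|1|1|1, 1|1|1|1|1}.

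\smallskip
\emph{Type $(2,6;2)$, 56 graphs.}\\{}
[3] \w{2|2|4, 3|2|3, 4|11|2, 4|1|1|1|1, 4|1|2|1, 4|1|11|1, 1|5|1|1, 1|51|1}.\\{}
[2] \w{1|4|1|2, 1|41|1|1, 1|42|1, 1|411|1, 1|1|4|1|1, 1|1|41|1, 1|141|1}.\\{}
[1] \w{1|1|3|1|2, 1|1|31|1|1, 1|1|32|1, 1|1|311|1, 1|13|1|2, 1|131|1|1, 1|132|1, 1|1311|1, 2|1|2|1|2, 2|1|21|1|1, 2|1|22|1, 2|1|211|1, 1|1|121|1|1, 1|1|122|1, 1|222|1, 1|1|1211|1, 1|2211|1, 1|11211|1}.

\smallskip
\emph{Type $(3,6;1)$, 75 graphs.}\\{}
[4] \w{3|21|3}.\\{}
[3] \w{3|111|3, 2|21|4, 1|2|1|1|4, 1|2|5|1, 1|11|5|1}.\\{}
[2] \w{3|11|3|1, 3|11|2|1|1, 3|11|21|1, 2|2|1|1|3, 2|2|4|1, 3|2|2|1|1, 3|2|3|1, 3|2|21|1, 1|2|2|1|3, 1|2|4|1|1, 1|2|11|1|3, 1|2|41|1, 1|2|14|1, 1|11|4|1|1, 1|11|41|1, 1|11|14|1}.\\{}
[1] \w{1|3|1|3|1, 1|3|1|2|1|1, 1|3|1|21|1, 1|1|2|1|2|1|1, 1|1|2|1|21|1, 1|12|1|21|1, 2|2|3|1|1, 2|2|12|1|1, 2|2|13|1, 2|2|31|1, 2|2|121|1, 1|2|13|1|1, 1|2|23|1, 1|2|131|1, 1|2|113|1, 1|2|22|1|1, 1|2|221|1, 1|2|112|1|1, 1|2|1121|1, 1|11|23|1, 1|11|131|1, 1|11|22|1|1, 1|11|221|1, 1|11|1121|1}.

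\smallskip
\emph{Type $(8;1)$, 33 graphs.}\\{}
[3] \w{2|5|(1)}.\\{}
[2] \w{2|11|(4), 1|2|1|(4), 3|21|(2), 3|111|(2), 2|41|(1), 2|14|(1), 1|2|4|(1)}.\\{}
[1] \w{2|11|(13), 2|11|(31), 2|11|(121), 1|2|1|(13), 1|2|1|(31), 1|2|1|(121), 2|3|1|(2), 2|12|1|(2), 1|2|2|1|(2), 1|3|11|(2), 1|21|11|(2), 2|32|(1), 2|131|(1), 2|122|(1), 2|1211|(1), 1|2|22|(1)}.

\smallskip
\emph{Type $(5;4)$} gives nothing new.
\end{flushleft}

\begin{remark}
Together with (f), this gives
\[
4+3+1=8,\qquad 6+22+9+2+1=40,\qquad 22+54+56+75+33+5=245
\]
graphs on 7, 8 and 9 vertices. These are exactly the numbers of entries in Tables 4, 5 and 6 of \cite{S1}.

We have compared our graphs with the names of those entries, which record cycle lengths, but not with the individual drawings. The cycle lengths agree for all but seven of the 293 names in the arXiv version. Six differ in the number of 4-cycles, and one has three triangles where we have four. We take these to be misprints. Theorem~\ref{th:main} determines the list independently of those tables.
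\end{remark}

\end{document}
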